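\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill$\square$\medskip}
\def\As{{\cal A}}
\def\Bs{{\cal B}}
\def\Hs{{\cal H}}
\def\Ms{{\cal M}}
\def\Os{{\cal O}}
\def\Ps{{\cal P}}
\def\Rs{{\cal R}}
\def\Ss{{\cal S}}
\def\Ws{{\cal W}}
\def\RR{{\mathbb R}}
\def\NN{{\mathbb N}}

\begin{document}

\title{Local Operators in a Maximally Nonlocal Model:\\
An Elementary Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Buchholz and Summers showed that the massive scalar Fermi field is
maximally nonlocal and that its wedge algebras nevertheless contain
local nets. These nets generate from the vacuum the even part of Fock
space in $d\geq3$ spacetime dimensions, and all of it for $d=2$. We
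give short, self-contained proofs of these results. For $d=2$, the
appeal to modular nuclearity and split inclusions is replaced by a
Hilbert--Schmidt estimate for a smooth step function. It yields an odd
local unitary as a convergent product of field operators.
\end{abstract}

\section{Introduction}

Local observables can sometimes be extracted from nonlocal fields by
taking relative commutants of wedge algebras. Locality is then
automatic, and the problem is to determine the size of the resulting
algebras. Buchholz and Summers \cite{BS} solved this problem for the
scalar Fermi field of Jost \cite{Jost}. Their main result has two
parts. The model is maximally nonlocal \cite[Prop.~3.4]{BS}. Yet the
relative commutants generate the even parts of the wedge algebras if
$d\geq3$ and the full wedge algebras if $d=2$, and the vacuum has the
corresponding cyclicity properties \cite[Props.~6.3--6.5]{BS}. We prove
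both parts here, with the same hypotheses and conclusions.

The deepest point is the existence of odd local operators for $d=2$. In
\cite{BS} it is deduced from the split property for wedges and the
theory of Doplicher and Longo \cite{DL}. The split property comes from
modular nuclearity \cite{BDL}, which Lechner \cite{Le} derived by
estimates on Fock space from trace class bounds due to Buchholz and
Lechner \cite{BL}. A second route, found by Bostelmann and Cadamuro
\cite{BC}, constructs unbounded odd operators from form factor series
and requires estimates of singular integral operators for all particle
numbers.

We need none of these results. A reflection and a smooth cutoff of the
Cauchy data produce a real subspace which lies between the single
particle spaces of two wedges and is complex up to a Hilbert--Schmidt
error. The product of the fields over a suitable basis of this subspace
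converges and supplies the desired operator. The exclusion of odd
operators for $d\geq3$ is reduced to their action on single particle
vectors. In the proof of maximal nonlocality, a closed range argument
replaces the scaled test functions of \cite{BS}, and a small rotation of
two vectors replaces the category argument. Several ideas of \cite{BS}
are retained, as indicated where they occur, but none of its lemmas is
assumed.

Section 2 describes the model and its wedge subspaces, and Section 3
establishes maximal nonlocality. A known duality relation is proved in
Section 4, so that the local algebras can be computed in Section 5
without further input. We close with some remarks on the method and its
scope.

\section{The model and its wedge subspaces}

Let $d\geq2$, $m>0$, $\Hs_1\doteq L^2(\RR^{d-1})$ and
$\omega\doteq(m^2-\Delta)^{1/2}$. The scalar product
$\langle\cdot,\cdot\rangle$ is linear in its second entry. We also
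regard $\Hs_1$ as a real Hilbert space with
$(f,g)\doteq\mathrm{Re}\,\langle f,g\rangle$. \emph{Subspaces,
orthogonality and the symbol $\perp$ in $\Hs_1$ always refer to this real
structure.} A set is called total if its complex span is dense.

Let $\Hs$ be the antisymmetric Fock space over $\Hs_1$, with vacuum
$\Omega$ and number operator $N$, and let $\Hs_e$ be the part with even
particle number. We write $\phi_+(f)\Psi\doteq f\wedge\Psi$,
$\phi_-(f)\doteq\phi_+(f)^*$ and $\phi(f)\doteq\phi_+(f)+\phi_-(f)$. The
self-adjoint operators $\phi(f)$ depend real linearly on $f$ and satisfy
\begin{equation}\label{car}
\{\phi(f),\phi(g)\}=2(f,g)\cdot1\,.
\end{equation}
Put $Z\doteq(-1)^N$ and $V\doteq(-1)^{N(N-1)/2}$. An operator is even or
odd if it commutes or anticommutes with $Z$, respectively.

For a closed subspace $K\subset\Hs_1$, let $\Ms(K)$ and $\Ms^t(K)$ be
the von Neumann algebras generated by the operators $\phi(f)$ and
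$\phi(f)Z$, $f\in K$, respectively. The even part $\Ms_e(K)$ of $\Ms(K)$
is generated by the even polynomials in the fields, as one sees by
averaging over the adjoint action of $Z$. From
$V\phi(f)V=(\phi_+(f)-\phi_-(f))Z$ we get $V\phi(if)V=i\phi(f)Z$.
Together with (\ref{car}) this gives
\begin{equation}\label{twist}
V\Ms(iK)V=\Ms^t(K),\quad V\Ms_e(iK)V=\Ms_e(K),\quad
\Ms^t(K^\perp)\subset\Ms(K)'.
\end{equation}
The polynomials in $\phi(K)$ are spanned by the normal ordered products
${:}\phi(f_1)\cdots\phi(f_n){:}$ with $f_j\in K$, which map $\Omega$ to
$f_1\wedge\cdots\wedge f_n$. So if $K$ is total, $\Omega$ is cyclic for
$\Ms(K)$ and $\Ms^t(K)$, and $\overline{\Ms_e(K)\Omega}=\Hs_e$.

For open $\Os\subset\RR^d$, let $K(\Os)$ be the closure of the set of
vectors
\begin{equation}\label{test}
\omega^{-1/2}\int\! dt\; e^{it\omega}\chi(t,\cdot)\,,\qquad
\chi\in\Ss(\RR^d)\ \text{real},\quad \mathrm{supp}\,\chi\subset\Os\,.
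\end{equation}
Up to normalization, this is the configuration space form of the
restriction of $\widetilde\chi$ to the mass shell. The nets of \cite{BS}
are therefore
\[
\Rs(\Os)\doteq\Ms(K(\Os))\,,\qquad
\widehat\Rs(\Os)\doteq V\Rs(\Os)V\,,
\]
and we denote their even parts by $\Rs_e$ and $\widehat\Rs_e$. They are
covariant under the usual positive energy representation $U$ of the
orthochronous Poincar\'e group, spatial reflections included.

Every wedge is mapped by this group onto $W(0)$, where
$W(a)\doteq\{x:x_1-a>|x_0|\}$. A prime on a region denotes its open
spacelike complement. Let $\Ss_a$ be the space of real Schwartz
functions on $\RR^{d-1}$ which vanish for $x_1\leq a$. We have the
familiar description by Cauchy data,
\begin{equation}\label{cauchy}
K_a\doteq K(W(a))=
\overline{\omega^{-1/2}\Ss_a+i\,\omega^{1/2}\Ss_a}\,.
\end{equation}
Indeed, $\subset$ holds because $\cos(t\omega)$ and
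$\omega^{-1}\sin(t\omega)$ propagate supports with at most unit speed.
For $\supset$, insert into (\ref{test}) smooth approximations of
$\delta(t)f-\delta'(t)g$, where $f,g$ have compact support in $x_1>a$.

The factorization of $\omega$ used in \cite[Lemma~6.1]{BS} brings these
spaces into a transparent form. For an open interval $I$, let
$L^2_\RR(I)$ consist of the real functions in $\Hs_1$ which vanish for
$x_1\notin I$.

\begin{lemma}\label{slab}
There is a unitary Fourier multiplier $u$, preserving real functions,
such that the spaces $L(I)\doteq uL^2_\RR(I)+iu^*L^2_\RR(I)$ satisfy
\[
K_a=L(a,\infty)\,,\qquad iK(W(a)')=K_a^\perp=L(-\infty,a)\,,\qquad
K_a\cap K_b^\perp=L(a,b)\quad(a<b)\,.
\]
\end{lemma}

\begin{proof}
Let $\kappa\doteq(m^2-\partial_2^2-\dots-\partial_{d-1}^2)^{1/2}$, which
equals $m$ if $d=2$, and let $w\doteq(\kappa+\partial_1)^{1/2}$, with the
principal square root. Then $w^*w=\omega$, and $w^{\pm1}$ preserve the
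real Schwartz functions. The formulas
\[
w^{-1}=\pi^{-1/2}\int_0^\infty\! dt\;t^{-1/2}e^{-t\kappa}e^{-t\partial_1}\,,
\qquad w=(\kappa+\partial_1)\,w^{-1}
\]
show that $w\Ss_a=\Ss_a$, since $e^{-t\partial_1}$ shifts supports to the
right and $\kappa$ does not act on $x_1$. Thus the unitary
$u\doteq\omega^{-1/2}w$ satisfies $u\Ss_a=\omega^{-1/2}\Ss_a$ and
$u^*\Ss_a=\omega^{1/2}\Ss_a$, whence $K_a=L(a,\infty)$. The reflection
of $x_1$ interchanges $u$ and $u^*$, so $iK(W(a)')=L(-\infty,a)$. The
remaining equalities hold because $f+ig\mapsto uf+iu^*g$, with $f,g$
real, is an orthogonal transformation of $\Hs_1$.
\end{proof}

\begin{lemma}\label{total}
The spaces $K(\Os)$ and $L(I)$ are total whenever $\Os$ and $I$ are open
and nonempty.
\end{lemma}

\begin{proof}
This is the Reeh--Schlieder argument. Each of these spaces contains
$U(x)G$ for all small $x\in\RR^d$, where $G$ is the space of the same
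kind attached to a smaller region or interval. For $L(I)$ one uses here
$L(a,b)=K_a\cap K_b^\perp$ and the covariance and isotony of the wedge
subspaces. For $h\in G$ and $\psi\in\Hs_1$, the function
$x\mapsto\langle\psi,U(x)h\rangle$ extends analytically to the forward
tube, so it vanishes identically if it vanishes near $0$. Finally, the
translates of $G$ form a total set, by a partition of unity.
\end{proof}

In particular, $K(W)^\perp$ is total for each wedge $W$. Hence
$K(W)\cap iK(W)=\{0\}$, and $\Omega$ is cyclic for $\Rs(W)'$ by
(\ref{twist}). We shall twice use the consequence that \emph{a bounded
sequence in $\Rs(W)$ converges strongly as soon as it converges on
$\Omega$}, the limit being determined by its value on $\Omega$.

\section{Maximal nonlocality}

The measure of incommensurability of two von Neumann algebras employed
in \cite{BS} is
\[
C(\As,\Bs)\doteq\inf_\rho\,\sup_{P,Q}\,
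|\rho(P\wedge Q)-\rho(P)\rho(Q)|\ \leq\ 1\,.
\]
Here $\rho$ runs through the normal states on $\As\vee\Bs$, and $P,Q$
through the projections in $\As,\Bs$, respectively. To reach the value
$1$, we need projections which are close to $1$ in a given state but
whose ranges intersect trivially.

For an orthonormal pair $e,f\in\Hs_1$, put
\[
\sigma(e,f)\doteq i\phi(f)\phi(e)\,,\qquad
P(e,f)\doteq\tfrac12\big(1+\sigma(e,f)\big)\,.
\]
By (\ref{car}), $\sigma(e,f)$ is an even self-adjoint unitary. It
anticommutes with $\phi(e)$ and $\phi(f)$, and it commutes with $\phi(g)$
if $g\perp e,f$. Moreover,
\begin{equation}\label{pair}
\langle\Omega,\sigma(e,f)\Omega\rangle=(f,ie)\,,\qquad
\big(\phi(e)+i\phi(f)\big)P(e,f)=0\,.
\end{equation}
These projections, and the use made below of the second relation, are
taken from \cite[Lemma~3.1]{BS}. The next lemma adapts the known argument
that proper inclusions of standard subspaces have unbounded modular
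operators, cf.\ \cite[Lemma~3.1]{CL}.

\begin{lemma}\label{pairs}
Let $\Os$ be a nonempty open subset of a wedge, and let $G\subset K(\Os)$
be a closed subspace of finite codimension. There are orthonormal pairs
$e_n,f_n\in G$ such that $P(e_n,f_n)\to1$ strongly.
\end{lemma}

\begin{proof}
It suffices to have convergence on $\Omega$, which by (\ref{pair}) means
$(f_n,ie_n)\to1$. Suppose there is no such sequence. Since $(e,ie)=0$,
there is then a $c\in[0,1)$ with $(f,ie)\leq c\,\|e\|\,\|f\|$ for all
$e,f\in G$, and so
\[
\|f-ie\|^2\geq(1-c)\big(\|e\|^2+\|f\|^2\big)\,,\qquad e,f\in G\,.
\]
Hence $G+iG$ is closed, and so is its finite dimensional extension
$K(\Os)+iK(\Os)$. By Lemma \ref{total}, the latter equals $\Hs_1$. By
Lemma \ref{slab}, there are a wedge $W\supset\Os$ and a vector
$h\in K(W)\setminus K(\Os)$. Write $h=f+ie$ with $e,f\in K(\Os)$. Then
$h-f\in K(W)\cap iK(W)=\{0\}$, which contradicts $h\notin K(\Os)$.
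\end{proof}

\begin{prop}\label{nonlocal}
For any nonempty open spacelike separated regions $\Os_1,\Os_2$,
\[
C(\Rs_e(\Os_1),\Rs_e(\Os_2))=C(\Rs(\Os_1),\Rs(\Os_2))=1\,.
\]
\end{prop}

\begin{proof}
Fix a normal state $\rho$ and $0<\varepsilon<1$. We may shrink the
regions so that $\Os_1\subset W$ and $\Os_2\subset W'$ for some wedge
$W$. By Lemma \ref{total}, there are unit vectors $h\in K(\Os_1)$ and
$h'\in K(\Os_2)$ with $\langle h,h'\rangle\neq0$. This number is real,
since $ih'\perp h$ by Lemma \ref{slab}. Thus $(h,h')\neq0$.

Using Lemma \ref{pairs} twice, choose an orthonormal pair
$e,f\in K(\Os_1)$ orthogonal to $h,h'$, and then an orthonormal pair
$e',f'\in K(\Os_2)$ orthogonal to $h,h',e,f$, such that $\rho(P(e,f))$
and $\rho(P(e',f'))$ exceed $1-\varepsilon$. Put
\[
e_t\doteq e\cos t+h\sin t\,,\qquad e'_t\doteq e'\cos t+h'\sin t\,.
\]
For small $t>0$, the projections $P\doteq P(e_t,f)\in\Rs_e(\Os_1)$ and
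$Q\doteq P(e'_t,f')\in\Rs_e(\Os_2)$ still have expectation values above
$1-\varepsilon$, by norm continuity. On the other hand,
\[
\big\{\phi(e_t)+i\phi(f),\ \phi(e'_t)+i\phi(f')\big\}
=2\,(h,h')\sin^2t\cdot1\neq0\,.
\]
By (\ref{pair}), the left hand side annihilates $P\Hs\cap Q\Hs$. So
$P\wedge Q=0$, while $\rho(P)\rho(Q)>(1-\varepsilon)^2$.
\end{proof}

\section{Twisted duality}

To identify the local algebras exactly, we need equality in the last
relation of (\ref{twist}). This is the well known twisted duality
\cite{Foit}. For completeness we include a proof along the lines of
\cite{EO,RvD}; it does not use Tomita's theorem.

\begin{prop}\label{dual}
Let $K\subset\Hs_1$ be a closed total subspace with $K\cap iK=\{0\}$.
Then $\Ms(K)'=\Ms^t(K^\perp)$. In particular,
$\Rs(W)'=\widehat\Rs(W')$ for every wedge $W$.
\end{prop}

\begin{proof}
The antilinear involution $s:f+ig\mapsto f-ig$, $f,g\in K$, is closed and
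densely defined. Its adjoint is again an involution, and $s^*\psi=\psi$
holds precisely if $\langle\psi,f\rangle$ is real for all $f\in K$. So
$s^*$ is the involution belonging to $iK^\perp$. Define $\Gamma(s)$ on
the algebraic exterior algebra over the domain of $s$ by applying $s$ to
each factor, and similarly for other operators. In the polar
decomposition $s=j|s|$ the factor $j$ is antiunitary. The operator
$\Gamma(|s|)$ is essentially self-adjoint, since products of vectors with
bounded spectral support form a total set of analytic vectors. It follows
that $\Gamma(s)^*$ is the closure of $\Gamma(s^*)$.

Taking the adjoint of a normal ordered product reverses its factors, and
$V$ reverses the factors of an exterior product. Hence
\[
A^*\Omega=V\Gamma(s)A\Omega\,,\qquad B^*\Omega=V\Gamma(s^*)B\Omega
\]
for all polynomials $A$ in $\phi(K)$ and $B$ in $V\phi(iK^\perp)V$. The
vectors $A\Omega$ and $B\Omega$ exhaust the respective domains.

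Let $X=X^*\in\Ms(K)'$. The equality
$\langle X\Omega,A\Omega\rangle=\langle A^*\Omega,X\Omega\rangle$ says
that $X\Omega$ is fixed by $(V\Gamma(s))^*$, the closure of
$V\Gamma(s^*)$. So there are polynomials $B_n\in\Ms^t(K^\perp)$ such that
$B_n\Omega$ and $B_n^*\Omega$ both tend to $X\Omega$. Passing to real
parts, we may assume $B_n=B_n^*$. Then $B_n\to X$ on $\Ms(K)\Omega$, so
the uniformly bounded operators
\[
(B_n+i)^{-1}-(X+i)^{-1}=(B_n+i)^{-1}(X-B_n)(X+i)^{-1}
\]
tend to $0$ on the dense set $(X+i)\Ms(K)\Omega$, and hence strongly.
Thus $(X+i)^{-1}$, and with it $X$, lies in $\Ms^t(K^\perp)$. The
statement on wedges follows from Lemma \ref{slab} and (\ref{twist}).
\end{proof}

\section{Local operators in intersections of wedges}

Fix a wedge $W_0$. Let $\Ws_0$ be the family of its translates, called a
coherent family in \cite{BS}, and let $\Ps_0$ be the group of proper
orthochronous Poincar\'e transformations preserving $\Ws_0$. For
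$W_1,W_2\in\Ws_0$ with $\overline{W_2}\subset W_1$, put
\[
\Os\doteq W_1\cap W_2'\,,\qquad
\As_0(\Os)\doteq\Rs(W_1)\cap\Rs(W_2)'\,,\qquad
L_\Os\doteq K(W_1)\cap K(W_2)^\perp\,.
\]
From now on $\Os$ always denotes a region of this kind. It is the product
of a two--dimensional double cone with $\RR^{d-2}$. When considering a
single region, we may assume by covariance that $W_1=W(-a)$ and
$W_2=W(a)$ with $a>0$. Then $L_\Os=L(-a,a)$, which is total. The algebra
$\As_0(\Os)$ is stable under the adjoint action of $Z$, and we begin with
its even part.

\begin{prop}\label{even}
The algebras $\As_0(\Os)$ form a local, $\Ps_0$--covariant net. The even
part of $\As_0(\Os)$ is $\Ms_e(L_\Os)$, and
\begin{equation}\label{evenjoin}
\overline{\Ms_e(L_\Os)\Omega}=\Hs_e\,,\quad
\bigvee_{\Os\subset W_0}\!\Ms_e(L_\Os)=\Rs_e(W_0)\,,\quad
\bigvee_{\Os\subset W_0'}\!\Ms_e(L_\Os)=\widehat\Rs_e(W_0')\,.
\end{equation}
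\end{prop}

\begin{proof}
Covariance is inherited from $\Rs$. Enlarging $\Os$ enlarges $W_1$ and
shrinks $W_2$, which gives isotony. If $W_1\cap W_2'$ and $W_3\cap W_4'$
are spacelike separated, then $W_3\subset W_2$, possibly after
interchanging the regions. So one of the two algebras lies in $\Rs(W_2)$
and the other in $\Rs(W_2)'$.

The inclusion $\Ms_e(L_\Os)\subset\As_0(\Os)$ follows from (\ref{car}).
Conversely, an even $X\in\As_0(\Os)$ commutes with $\phi(g)Z$ for
$g\in K(W_2)$ and, by (\ref{twist}), for $g\in K(W_1)^\perp$. The
orthogonal sum of these two spaces is $L_\Os^\perp$. Hence
$X\in\Ms^t(L_\Os^\perp)'=\Ms(L_\Os)$ by Proposition \ref{dual}.

The first equality in (\ref{evenjoin}) holds since $L_\Os$ is total. For
the others, take $W_0=W(0)$. The condition $\Os\subset W_0$ means
$W_1\subset W_0$. The corresponding spaces $L_\Os$ lie in $K_0$ and
include the increasing sequence $L(0,n)$, $n\in\NN$, whose union is dense
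in $K_0$. So the algebras $\Ms_e(L_\Os)$ generate $\Ms_e(K_0)=\Rs_e(W_0)$.
Likewise, $\Os\subset W_0'$ means $W_0\subset W_2$. These spaces $L_\Os$
lie in $K_0^\perp$ and include all $L(-n,0)$. Their even algebras thus
generate $\Ms_e(K_0^\perp)$, which is $\widehat\Rs_e(W_0')$ by Lemma
\ref{slab} and (\ref{twist}).
\end{proof}

It remains to decide whether there are odd elements. For $d\geq3$ they
are excluded, as in \cite{BS}, by means of translations along the edge of
the wedges.

\begin{prop}\label{higher}
Let $d\geq3$. Then $\As_0(\Os)=\Ms_e(L_\Os)$ for every $\Os$.
Consequently,\\[1mm]
(a) \ $\overline{\As_0(\Os)\Omega}=\Hs_e$,\\[1mm]
(b) \ $\bigvee_{\Os\subset W_0}\As_0(\Os)=\Rs_e(W_0)$,\\[1mm]
(c) \ $\bigvee_{\Os\subset W_0'}\As_0(\Os)=\widehat\Rs_e(W_0')$.
\end{prop}

\begin{proof}
Let $X\in\As_0(\Os)$ be odd and put $\Psi\doteq X\Omega$. The operator
$X$ commutes with $\phi(h)$ for $h\in K(W_2)$ and, by (\ref{twist}),
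anticommutes with $\phi(h)$ for $h\in K(W_1)^\perp$. Applied to $\Omega$,
these relations read
\begin{align*}
Xh-h\wedge\Psi&=\phi_-(h)\Psi\,, & h&\in K(W_2)\,,\\
Xh+h\wedge\Psi&=-\phi_-(h)\Psi\,, & h&\in K(W_1)^\perp\,.
\end{align*}
Let $h_n$ be the translate of $h$ by $n$ units in the $x_2$--direction.
These translations preserve both subspaces. For any $h\in\Hs_1$ we have
$h_n\to0$ weakly, and therefore $\phi_-(h_n)\to0$ strongly, as one checks
on product vectors. So
\[
Xh_n-h_n\wedge\Psi\to0\,,\qquad\text{respectively}\qquad
Xh_n+h_n\wedge\Psi\to0\,,
\]
for $h$ in the first, respectively second, subspace. Both expressions are
complex linear in $h$ and bounded by $2\|X\|\,\|h\|$, and both subspaces
are total. Hence both limits hold for all $h\in\Hs_1$, and
$h_n\wedge\Psi\to0$. Now
\[
\|h\|^2\|\Psi\|^2=\|h_n\wedge\Psi\|^2+\|\phi_-(h_n)\Psi\|^2\to0\,,
\]
so $\Psi=0$. As $\Omega$ separates $\Rs(W_1)$, we get $X=0$. The
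assertions now follow from Proposition \ref{even}.
\end{proof}

For $d=2$ we construct an odd unitary in $\As_0(\Os)$. The first step is
to interpolate between $K_a$ and $K_{-a}$ by a subspace which is almost
invariant under multiplication by $i$. We use a variant of the folding
projections of Coifman and Meyer \cite{CM}.

\begin{lemma}\label{fold}
Let $d=2$ and $a>0$. There is a closed subspace $F$ with
$K_a\subset F\subset K_{-a}$ such that $(1-\Pi)\,i\,\Pi$ is
Hilbert--Schmidt, where $\Pi$ is the orthogonal projection onto $F$.
\end{lemma}

\begin{proof}
Choose a smooth real function $b$ with $b(x)+b(-x)=1$ and $b(x)=0$ for
$x\leq-a$. Then $b(x)=1$ for $x\geq a$. With $(\theta f)(x)\doteq f(-x)$,
let $E_0\doteq b\,(1+\theta)$. This bounded complex linear operator is
idempotent, because $(1+\theta)\,b\,(1+\theta)=1+\theta$. It fixes $\Ss_a$
pointwise and maps all real Schwartz functions into $\Ss_{-a}$. We let it
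act on Cauchy data, defining a real linear operator $E$ on a dense domain
by
\[
E\big(\omega^{-1/2}f+i\omega^{1/2}g\big)\doteq
\omega^{-1/2}E_0f+i\omega^{1/2}E_0g\,,\qquad f,g\in\Ss(\RR)\ \text{real}.
\]

We claim that $E-E_0$ extends to a Hilbert--Schmidt operator. Since
$\theta$ commutes with $\omega$, this difference acts on the real and
imaginary parts of a vector as
$(\omega^{\mp1/2}b\,\omega^{\pm1/2}-b)(1+\theta)$, respectively. The two
operators $\omega^{\mp1/2}b\,\omega^{\pm1/2}-b$ are adjoint to each other
on $\Ss(\RR)$, so it suffices to treat one of them. For
$c\in C_c^\infty(\RR)$, the kernel of $\omega^{1/2}c\,\omega^{-1/2}-c$ in
momentum space is
$(2\pi)^{-1/2}\,\widetilde c(p-q)\big(\sqrt{\omega(p)/\omega(q)}-1\big)$.
From $|\sqrt r-1|\leq|r-1|$ and $|\omega(p)-\omega(q)|\leq|p-q|$ we obtain
\begin{equation}\label{hs}
\|\omega^{1/2}c\,\omega^{-1/2}-c\|_{\rm HS}^2\leq
\frac1{2\pi}\iint\! dp\,dq\;
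\frac{|p-q|^2\,|\widetilde c(p-q)|^2}{q^2+m^2}
=\frac{\|c'\|_2^2}{2m}\,.
\end{equation}
Apply this to $c_n\doteq b-b(\,\cdot-n)$. We have
$\|c_n'\|_2\leq2\|b'\|_2$, and $c_nf\to bf$ in $\Ss(\RR)$ for each
$f\in\Ss(\RR)$. Hence $\omega^{1/2}b\,\omega^{-1/2}-b$ is bounded, and it
is Hilbert--Schmidt by Fatou's lemma, applied in an orthonormal basis of
Schwartz functions. This proves the claim.

Thus $E$ extends to a bounded idempotent for which $iE-Ei$ is
Hilbert--Schmidt. Its range $F$ is closed, and
$K_a\subset F\subset K_{-a}$ by (\ref{cauchy}). Finally, $E\Pi=\Pi$ and
$(1-\Pi)E=0$ give $(1-\Pi)\,i\,\Pi=(1-\Pi)(iE-Ei)\Pi$.
\end{proof}

In the second step we multiply the fields over a basis of $F$, forming an
infinite Jordan--Wigner string.

\begin{lemma}\label{odd}
Let $d=2$. Every algebra $\As_0(\Os)$ contains an odd unitary.
\end{lemma}

\begin{proof}
Take $W_1=W(-a)$, $W_2=W(a)$ and $F$ as in Lemma \ref{fold}. The operator
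$T\doteq\Pi\,i\!\upharpoonright\!F$ is a skew-adjoint contraction on $F$.
Since $\|f\|^2-\|Tf\|^2=\|(1-\Pi)if\|^2$, the operator $1-T^*T$ is of
trace class. So $T^*T=-T^2$ is diagonalizable and has finite dimensional
kernel. On an eigenspace with eigenvalue $t^2$, $t>0$, the operator $T/t$
is orthogonal with square $-1$. Hence $F$ has an orthonormal basis
consisting of a basis $g_1,\dots,g_r$ of $\ker T$, $r\geq0$, and pairs
$e_k,f_k$, $k\in\NN$, with
\[
Te_k=t_kf_k\,,\qquad 0<t_k\leq1\,,\qquad
\sum_k(1-t_k)\leq\sum_k(1-t_k^2)<\infty\,.
\]

The self-adjoint unitaries $\sigma_k\doteq\sigma(e_k,f_k)\in\Rs_e(W_1)$
commute with each other, and $\langle\Omega,\sigma_k\Omega\rangle=t_k$ by
(\ref{pair}). For any finite set of indices we have
$1-\prod\sigma_k\leq\sum(1-\sigma_k)$, since this holds for numbers
$\pm1$. The products $Y_n\doteq\sigma_1\cdots\sigma_n$ therefore satisfy,
for $n>l$,
\[
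\|(Y_n-Y_l)\Omega\|^2
=2\,\langle\Omega,(1-\sigma_{l+1}\cdots\sigma_n)\Omega\rangle
\leq2\sum_{k>l}(1-t_k)\,.
\]
So they converge on $\Omega$, and hence strongly, to a self-adjoint
unitary $Y\in\Rs_e(W_1)$. It anticommutes with all $\phi(e_k)$ and
$\phi(f_k)$, and it commutes with all $\phi(g_j)$. The unitary
$X_0\doteq\phi(g_1)\cdots\phi(g_r)\,Y\in\Rs(W_1)$ thus has the parity of
$r$ and obeys
\[
X_0\,\phi(f)=(-1)^{r+1}\phi(f)\,X_0\,,\qquad f\in F\supset K(W_2)\,,
\]
as one checks on the basis vectors. If $r$ is odd, $X_0$ is the required
operator. If $r$ is even, we finish as in \cite{BS} and take
$X_0\,\phi(h)$ with a unit vector $h\in L_\Os$. This is an odd unitary in
$\Rs(W_1)$, and both of its factors anticommute with $\phi(f)$ for
$f\in K(W_2)$.
\end{proof}

\begin{prop}\label{two}
Let $d=2$. Then $\As_0(\Os)=\Ms_e(L_\Os)+X\Ms_e(L_\Os)$ for every $\Os$,
where $X$ is the unitary of Lemma \ref{odd}. Moreover,\\[1mm]
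(a) \ $\overline{\As_0(\Os)\Omega}=\Hs$,\\[1mm]
(b) \ $\bigvee_{\Os\subset W_0}\As_0(\Os)=\Rs(W_0)$,\\[1mm]
(c) \ $\bigvee_{\Os\subset W_0'}\As_0(\Os)=\widehat\Rs(W_0')$.
\end{prop}

\begin{proof}
If a $*$--algebra is stable under the adjoint action of $Z$ and contains
an odd unitary $X$, then each odd element $A=X(X^*A)$ is the product of
$X$ with an even element. Together with Proposition \ref{even}, this gives
the first assertion. Part (a) follows, because $X$ maps $\Hs_e$ onto the
space of states with odd particle number. The left hand sides of (b) and
(c) are contained in $\Rs(W_0)$ and in $\Rs(W_0)'=\widehat\Rs(W_0')$,
respectively. They contain the even parts of these algebras by
(\ref{evenjoin}), and they contain odd unitaries. So both inclusions are
equalities.
\end{proof}

\section{Final remarks}

Propositions \ref{nonlocal}, \ref{even}, \ref{higher} and \ref{two}
contain Propositions 3.4, 6.3, 6.4 and 6.5 of \cite{BS}, respectively. In
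addition, they give generators for each individual local algebra. By
Proposition \ref{two}(a), Haag--Ruelle theory applies to $\As_0$ for
$d=2$. The resulting scattering matrix $(-1)^{N(N-1)/2}$ is quoted in
\cite{BS} from work of Lechner, cf.\ \cite{Le2}; we have not repeated
that computation.

The Hilbert--Schmidt property in Lemma \ref{fold} is, for factorial
standard subspaces, the known criterion for generating a type I factor.
The decomposition into pairs in Lemma \ref{odd} is the normal form
underlying that criterion; see Longo and Xu \cite[Sect.~2]{LX} and the
work of Araki and of Figliolini and Guido cited there. In \cite{LX}, a
canonical intermediate subspace is obtained from the split property and
a modular conjugation. Lechner and Rothemund \cite{LR} have recently
derived the existence of intermediate type I subspaces from a trace class
condition on the inclusion. The saving in the present argument comes from
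writing such a subspace down directly, so that no existence theorem is
needed and (\ref{hs}) is the only kernel estimate.

That estimate also shows where the assumptions enter. It rests on the
finiteness of $\int dq\,(q^2+m^2)^{-1}$, which requires $m>0$, and on the
square integrability of the gradient of the step function $b$, which
fails as soon as there is a transverse direction.

\end{document}
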